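\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\sm{\setminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\def\remark{\par\medskip \noindent {\sc Remark. }}

\title[Newton Flows and Br\"uck's Conjecture]{Newton Flows and Br\"uck's Conjecture for Higher Derivatives and Small Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30D35, 30D20, 34M05, 34M10}
\keywords{Br\"uck conjecture, shared value, hyper-order, Newton flow, small function}

\begin{document}
\renewcommand\labelenumi{\arabic{enumi}.}

\begin{abstract}
If an entire function $f$ shares a value $a$ with its $k$-th derivative, counting multiplicities, then $f^{(k)}-a=e^Q(f-a)$ for an entire function $Q$. Br\"uck's conjecture, which was proved recently, says for $k=1$ that $Q$ is constant unless the hyper-order of $f$ is a positive integer or infinite. We prove this for every $k$. More precisely, if $Q$ is not constant, then $\log\log M(r,f)\sim M(r,Q)/k$ outside a set of finite logarithmic measure. We also find all differential operators with constant coefficients that can take the place of the derivative.

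We then replace the value $a$ by an entire function whose hyper-order is less than the lower hyper-order of $f$. The conjecture remains true if $a$ has hyper-order less than $1/2$, and it fails at $1/2$. In particular, it is false for small functions.
\end{abstract}

\maketitle

\section{Introduction}
Two entire functions $f$ and $g$ {\em share} a value $a\in\C$ {\em CM} if $f-a$ and $g-a$ have the same zeros with the same multiplicities. For $g=f^{(k)}$, this means that
\begin{equation}
\label{Eqn_Share}
 f^{(k)}-a=e^Q(f-a)
\end{equation}
with an entire function $Q$. In 1996, Br\"uck \cite{Brueck} conjectured for $k=1$ that $Q$ is constant unless the {\em hyper-order}
\[
 \rho_2(f)=\limsup_{r\to\infty}\frac{\log^+\log^+\log^+ M(r,f)}{\log r}
\]
is a positive integer or infinite; here $M(r,f)$ is the maximum modulus. Yang \cite{Yang2} raised the corresponding question for derivatives of any order: if $Q$ is a non-constant entire function, is the hyper-order of every solution of $F^{(k)}-e^QF=1$ a positive integer or infinite? We show that the answer is yes, and we determine the growth of the solutions.

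Most earlier work concerns $k=1$. Br\"uck settled the case $a=0$, and Gundersen and Yang \cite{GY} that of functions of finite order. Hyper-order less than $1/2$, equal to $1/2$ and less than $1$ is treated by Chen and Shon \cite{CS}, Cao \cite{Cao} and G.~Zhang \cite{GZhang}, respectively. Y.~Zhang \cite{YZhang} showed that $\rho_2(f)=\deg Q$ if $Q$ is a polynomial. Very recently, Zhao, Zhang, Yang and Liao \cite{ZZYL} showed that $\rho_2(f)=\infty$ if $Q$ is transcendental of finite order, and thereby completed the proof of Br\"uck's original conjecture.

For $k\geq 2$, Yang \cite{Yang1} proved the statement for functions of finite order, and Li and Gao \cite{LiGao} studied the hyper-order when $Q$ is a polynomial. To our knowledge, the general case has remained open. A second much studied extension replaces the value $a$ by a {\em small function}, that is, one whose Nevanlinna characteristic satisfies $T(r,a)=o(T(r,f))$; see \cite{BC} for references. In this direction, Chang and Zhu \cite{CZ} obtained Br\"uck's conclusion for $k=1$ when the orders satisfy $\rho(a)<\rho(f)<\infty$.

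Our main result (Theorem \ref{Thm_Growth}) implies that if $f$ and $Q$ in (\ref{Eqn_Share}) are not constant, then
\[
 \log\log M(r,f)\sim \frac{M(r,Q)}{k}
\]
as $r\to\infty$ outside a set of finite logarithmic measure. There is no restriction on $k$ or on the growth of $Q$. Even for $k=1$, this is more precise than the results above, none of which is used in the proof. The theorem covers every operator $p(d/dz)$ with constant coefficients, up to an explicit family of exponential polynomials. As a consequence, the analogue of Br\"uck's conjecture for $p(d/dz)$ and the value $a$ holds if and only if $p$ is a monomial or $a(1-p(0))=0$ (Corollary \ref{Cor_Brueck}).

For shared functions, we show for all $k$ that Br\"uck's conclusion holds if $\rho(a)<\rho(f)$, and also if $\rho_2(a)$ is less than both $1/2$ and the lower hyper-order of $f$ (Theorem \ref{Thm_Functions}). The constant $1/2$ is best possible: for $k=1$ and every non-integer $\sigma>1/2$, there is a counterexample of hyper-order $\sigma$ in which $a$ is a small function of hyper-order $1/2$ (Theorem \ref{Thm_Example}).

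The method comes from the work of Buff and R\"uckert on Newton maps \cite[Theorems 4.1 and 6.1]{BR}. They use an inverse branch $\psi$ of the logarithm of a function as a coordinate; this is the time along the Newton flow of that function. Where $\psi$ is univalent on large disks, Koebe's theorem makes it almost affine, so that in this coordinate the Newton map is close to a fixed model, the translation by $1$. Integrating such a comparison along horizontal lines gives information on the size of the function. We apply this to the Newton flow of $e^Q/(Q')^k$. In its time coordinate, (\ref{Eqn_Share}) is close to the model $Y^{(k)}=e^sY+\beta$ with constant $\beta$, whatever $Q$ is. The model has period $2\pi i$, and this symmetry rules out solutions of slow growth.

Some other ingredients also have precedents. Linear equations were integrated near points of maximum modulus by Langley \cite{Langley}, and normal families appear in \cite{ZZYL} as well. The use of an indefinite quadratic form to separate growing from decaying solutions is classical; see \cite{Coppel}.

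\medskip
Section \ref{Sec_Shared} introduces the differential equation and its exceptional solutions, and Section \ref{Sec_Charts} the time coordinate. The comparison with the model is made in Section \ref{Sec_Model}, and the main theorem is stated and proved in Section \ref{Sec_Main}. Shared functions are the subject of Section \ref{Sec_Functions}, and Section \ref{Sec_Example} contains the counterexample.

\section{Shared Values}
\label{Sec_Shared}
We write $B_r(z)=\{w:|w-z|<r\}$ and denote differentiation by $D$. The order of an entire function $g$ is $\rho(g)$, with $\rho(0)=0$. Its {\em lower hyper-order} $\mu_2(g)$ is defined like $\rho_2(g)$, but with the lower limit. If $Q$ is transcendental, we set $\deg Q=\infty$. The letters $C$ and $c$ stand for positive constants that may change from line to line.

Fix a polynomial $p(t)=\sum_{j=0}^k p_jt^j$ of degree $k\geq 1$ and set $L=p(D)$. Let $f\not\equiv a$ be entire functions. Then $f$ and $Lf$ share $a$ CM if and only if $Lf-a=e^Q(f-a)$ for an entire function $Q$. With $F=f-a$ and $b=a-La$, this becomes
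\begin{equation}
\label{Eqn_Main}
 LF=e^QF+b\;.
\end{equation}
Whenever we refer to (\ref{Eqn_Main}), the functions $F$, $Q$ and $b$ are entire and $Q$ is not constant.

If $Q$ has degree one, there may be solutions of order one. Suppose that $Q'\equiv\lambda\neq 0$ and set
\begin{equation}
\label{Eqn_bj}
 b_0=b\;,\qquad b_j=p(D-j\lambda)\,b_{j-1}\quad (j\geq 1)\;.
\end{equation}
Then $L(b_{j-1}e^{-jQ})=b_je^{-jQ}$. So if $b_m\equiv 0$, then (\ref{Eqn_Main}) is solved by
\begin{equation}
\label{Eqn_Elementary}
 F=-\sum_{j=1}^{m}b_{j-1}e^{-jQ}\;.
\end{equation}

\begin{definition}[Resonance and Elementary Solutions]
Equation (\ref{Eqn_Main}) is {\em resonant} if $Q'\equiv\lambda$ is constant and $p(-j\lambda)=0$ for some integer $j\geq 1$. A solution $F$ is {\em elementary} if $Q'\equiv\lambda$ is constant, $b$ is a polynomial, $b_m\equiv0$ for some $m$, and $F$ is given by (\ref{Eqn_Elementary}).
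\end{definition}

The operator $p(D-j\lambda)$ is injective on polynomials unless $p(-j\lambda)=0$. Hence an elementary solution $F\not\equiv0$ can exist only if $b\not\equiv 0$ and the equation is resonant. This never happens if $p$ is a monomial. On the other hand, $f=1-e^{-z}+e^{-2z}$ satisfies $f''+2f'-1=e^z(f-1)$.

Dividing (\ref{Eqn_Main}) by $p_k$ adds a constant to $Q$ and multiplies $b$ by a constant. This affects neither the definition above nor the asymptotic size of $M(r,Q)$. In all arguments about (\ref{Eqn_Main}), we therefore assume that $p_k=1$.

\begin{lemma}[A Priori Bound]
\label{Lem_Gronwall}
Let $F$ solve (\ref{Eqn_Main}) and let $\omega\geq 1$. If $|e^Q|\leq\omega^k$ and $|b|\leq V$ on a path of length $\ell$ from $z_0$ to $z_1$, then
\[
 |F(z_1)|\leq e^{C\omega\ell}\Big(V+\sum_{j<k}\omega^{-j}|F^{(j)}(z_0)|\Big)\;,
\]
where $C$ depends only on $p$. In particular, as $r\to\infty$,
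\begin{equation}
\label{Eqn_Upper}
 \log M(r,F)\leq \log^+M(r,b)+O\big(r\,e^{M(r,Q)/k}\big)\;.
\end{equation}
\end{lemma}
\begin{proof}
The vector $y=(\omega^{-j}F^{(j)})_{0\leq j<k}$ satisfies $|y'|\leq C\omega(|y|+V)$ on the path, so the first claim follows from Gronwall's inequality. For the second, use radial segments and $\omega=e^{M(r,Q)/k}$.
\end{proof}

\section{Time Charts}
\label{Sec_Charts}
In this section, $Q$ is a non-constant entire function and $A=e^Q/(Q')^k$.

\begin{definition}[Time Chart]
A {\em time chart} is a univalent map $\psi:\Omega\to\C$ on a domain $\Omega\subset\C$ such that $A(\psi(s))=e^s$ for all $s\in\Omega$.

Let $X_n\to\infty$. A sequence of time charts $\psi_n:\Omega_n\to\C$ is {\em flat of length $X_n$} if
\begin{enumerate}
\item $\Omega_n=\{s:{\rm dist}(s,[0,X_n])<H_n\}$, where $H_n\to\infty$;
\item $\sup_{\Omega_n}|(Q\circ\psi_n)'-1|\to 0$;
\item $\sup_{\Omega_n}|\psi_n'|$ is bounded independently of $n$.
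\end{enumerate}
\end{definition}

A time chart satisfies $\psi'=(A/A')\circ\psi$, so $t\mapsto\psi(-t)$ follows the Newton flow $\dot z=-A(z)/A'(z)$. Precomposition with a translation in $2\pi i\Z$ gives another time chart. The next lemma is our counterpart of the distortion estimate in \cite[Lemma 6.3]{BR}.

\begin{lemma}[The Equation in a Time Chart]
\label{Lem_Chart}
Let $F$ solve (\ref{Eqn_Main}) and let $\psi:\Omega\to\C$ be a time chart with $|\psi'|\leq K$. Then $Y=F\circ\psi$ satisfies
\begin{equation}
\label{Eqn_Chart}
 Y^{(k)}+\sum_{j<k}q_jY^{(j)}=\gamma\, e^sY+\beta\;,
\end{equation}
where $\gamma=((Q\circ\psi)')^k$, $\beta=(\psi')^k\cdot b\circ\psi$, and the $q_j$ are holomorphic. At every point $s$ with $B_R(s)\subset\Omega$ and $R\geq1$, we have
\begin{equation}
\label{Eqn_Koebe}
 |\psi''/\psi'|\leq 4/R\;,\qquad |q_j-p_j(\psi')^{k-j}|\leq C/R
\end{equation}
and
\begin{equation}
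\label{Eqn_Derivatives}
 |(\psi')^j\cdot F^{(j)}\circ\psi|\leq C\sum_{i\leq j}|Y^{(i)}|\qquad (j\leq k)\;,
\end{equation}
where $C$ depends only on $p$ and $K$.
\end{lemma}
\begin{proof}
Set $\eta=\psi''/\psi'$. By induction,
\[
 (\psi')^j\cdot F^{(j)}\circ\psi=(D-(j-1)\eta)\cdots(D-\eta)D\,Y\qquad(j\geq1)\;.
\]
Compose (\ref{Eqn_Main}) with $\psi$, multiply by $(\psi')^k$ and use $e^{Q\circ\psi}=(Q'\circ\psi)^ke^s$. This gives (\ref{Eqn_Chart}). Since $\psi$ is univalent, Koebe's distortion theorem yields $|\eta(s)|\leq4/R$, and $|\eta|\leq 8/R$ on $B_{R/2}(s)$. By Cauchy's estimates, the first $k$ derivatives of $\eta$ at $s$ are $O(1/R)$. The remaining claims follow by expanding the product above.
\end{proof}

Long time charts are found near the points where $|Q|$ is maximal.

\begin{theorem}[Wiman--Valiron]
\label{Thm_WV}
{\em \cite{Hayman}.} Let $Q$ be a transcendental entire function with central index $\nu=\nu(r)$, and choose $z_r$ with $|z_r|=r$ and $|Q(z_r)|=M(r,Q)$. There is a set $E\subset[1,\infty)$ of finite logarithmic measure such that, as $r\to\infty$ outside $E$, we have $1\leq\nu\leq(\log M(r,Q))^2$ and
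\[
 Q(z_re^{\tau/\nu})/Q(z_r)\to e^\tau
\]
locally uniformly for $\tau\in\C$. \qed
\end{theorem}

The same is true for a non-constant polynomial, with $\nu=\deg Q$ and $E=\emptyset$. We keep this meaning of $\nu$ and $E$ from now on. For $0<\delta<1/10$, let
\[
 G_\delta=\{w\in\C\,:\,-\delta<\Re w<1-6\delta,\ \delta<\Im w<4\delta\}\;.
\]

\begin{lemma}[Long Time Charts]
\label{Lem_Long}
Fix $\delta$ and write $M=M(r,Q)$. For large $r\notin E$, there is a time chart $\Psi_r:M\cdot G_\delta\to B_r(0)$ with
\[
 \frac{c\,r}{\nu M}\leq|\Psi_r'|\leq\frac{C\,r}{\nu M}\;,
\]
where $c$ and $C$ do not depend on $r$. Moreover, $\sup|(Q\circ\Psi_r)'-1|\to0$ as $r\to\infty$ outside $E$.
\end{lemma}
\begin{proof}
Choose a convex neighborhood $G$ of $\ol{G_\delta}$ whose closure lies in the open upper half of the unit disk. Write $Q(z_r)=Me^{i\theta}$ with $|\theta|\leq\pi$. The map
\[
 Z_r(w)=z_r\exp\big((\log w-i\theta)/\nu\big)
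\]
is univalent on the upper half-plane and sends $G$ into $B_r(0)$. Its derivative $Z_r(w)/(\nu w)$ has modulus comparable to $r/\nu$ on $G$.

By Theorem \ref{Thm_WV}, $Q\circ Z_r/M$ tends to the identity locally uniformly on the upper half-plane. Hence $(Q\circ Z_r)'/M\to1$ uniformly on $G$, that is,
\[
 Q'(Z_r(w))=(1+o(1))\,M\nu w/Z_r(w)\;.
\]
Since $\log r$ and $\log\nu$ are $O(\log M)$, there is a branch of $\log (Q'\circ Z_r)$ on $G$ of size $O(\log M)$. Thus
\[
 h_r=\big(Q\circ Z_r-k\log (Q'\circ Z_r)\big)/M
\]
tends to the identity uniformly on $G$. By Rouch\'e's theorem, $h_r$ has an inverse branch on a fixed neighborhood of $\ol{G_\delta}$, with values in $G$, that also tends to the identity. As $A\circ Z_r=e^{Mh_r}$, the map $\Psi_r(s)=Z_r(h_r^{-1}(s/M))$ has the required properties.
\end{proof}

\section{A Criterion for Boundedness}
\label{Sec_Model}
For $\kappa\in\C$, set $P_\kappa(t)=\sum_{j=0}^kp_j\kappa^{k-j}t^j$. Thus $P_0(t)=t^k$, and $P_\kappa(t)=\kappa^kp(t/\kappa)$ if $\kappa\neq0$. Our model equation is
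\begin{equation}
\label{Eqn_Model}
 P_\kappa(D)Y=e^sY+\beta\;.
\end{equation}
We call an entire function {\em tame} if it is bounded on each half-strip $\{\Re s\geq0,\ |\Im s|\leq H\}$. The following result says that along flat time charts, a solution that stays below the maximal rate of growth does not grow at all.

\begin{proposition}[Comparison with the Model]
\label{Prop_Model}
Let $F$ solve (\ref{Eqn_Main}), and let $\psi_n:\Omega_n\to\C$ be flat of length $X_n$ with $\psi_n'(0)\to\kappa$. Let $N_n>0$ and set
\[
 Y_n=\frac{F\circ\psi_n}{N_n}\;,\qquad \beta_n=\frac{(\psi_n')^k\cdot b\circ\psi_n}{N_n}\;.
\]
Assume that
\begin{enumerate}
\item $|Y_n|\leq1$ on $B_1(0)$;
\item $|\beta_n(s)|\leq Ce^{|s|}$ on $\Omega_n$;
\item $\log^+\sup_{\Omega_n}|Y_n|=o(e^{X_n/k})$.
\end{enumerate}
Then for every $H>0$ there is a constant $C_H$ such that for large $n$,
\begin{equation}
\label{Eqn_Bounded}
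 |Y_n(s)|\leq C_H\quad\text{if }-H\leq\Re s\leq X_n/2\text{ and }|\Im s|\leq H\;.
\end{equation}
A subsequence of $(Y_n,\beta_n)$ converges locally uniformly in $\C$ to a pair $(Y,\beta)$ of entire functions satisfying (\ref{Eqn_Model}), and $Y$ is tame.
\end{proposition}

\begin{proof}
We first bound $Y_n$ along most horizontal lines, and then between these lines by the maximum principle. Throughout, $n$ is large and constants do not depend on $n$.

The pair $(Y_n,\beta_n)$ satisfies an equation of the form (\ref{Eqn_Chart}). By (\ref{Eqn_Koebe}), $\psi_n'\to\kappa$ and $q_j\to p_j\kappa^{k-j}$ locally uniformly. Within any fixed distance of $[0,X_n]$, the $q_j$ are uniformly bounded and $\gamma\to1$ uniformly. Since $|Y_n^{(j)}(0)|\leq j!$, Gronwall's inequality shows that the $Y_n$ are uniformly bounded on each compact subset of $\C$. So are the $\beta_n$. Montel's theorem now gives a limit $(Y,\beta)$ that satisfies (\ref{Eqn_Model}). It remains to prove (\ref{Eqn_Bounded}) for $\Re s\geq0$, which also shows that $Y$ is tame.

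Consider the vector $y=(e^{-js/k}Y_n^{(j)})_{0\leq j<k}$. For $0\leq \Re s\leq X_n$ and bounded $\Im s$, equation (\ref{Eqn_Chart}) takes the form
\begin{equation}
\label{Eqn_System}
 y'=e^{s/k}(Jy+\Theta y+g)\;,\qquad \|\Theta\|\leq|\gamma-1|+Ce^{-\Re s/k}\;,\quad |g|\leq C\;.
\end{equation}
Here $J(y_0,\dots,y_{k-1})=(y_1,\dots,y_{k-1},y_0)$ and $g=(0,\dots,0,e^{-s}\beta_n)$. The matrix $J$ is unitary, and its eigenvalues are the $k$-th roots of unity $\zeta$. Let $u_\zeta$ be the coordinates of $y$ in an orthonormal eigenbasis.

Call $\theta\in\R$ {\em admissible} if $\mu:=\min_\zeta|\Re(e^{i\theta/k}\zeta)|>0$. This excludes only a discrete set. Fix an admissible $\theta$, regard $y$ as a function of $x$ on the line $s=x+i\theta$, and set
\[
 W(x)=\sum_\zeta{\rm sign}\big(\Re(e^{i\theta/k}\zeta)\big)\,|u_\zeta(x)|^2\;.
\]
Then $|W|\leq|y|^2$. Choose $x_0\geq 0$, independent of $n$, such that $\|\Theta\|\leq\mu/4$ for $x\geq x_0$. By (\ref{Eqn_System}), there is a constant $C_1>0$ such that on $[x_0,X_n]$,
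\begin{equation}
\label{Eqn_Form}
 W'\geq 2e^{x/k}\Big(\frac{3\mu}{4}|y|^2-C|y|\Big)\geq\mu\,e^{x/k}\big(|y|^2-C_1\big)\;.
\end{equation}

In particular, $W'\geq\mu e^{x/k}(W-C_1)$. If $W\geq C_1+1$ at some point of $[x_0,X_n-1]$, then integration gives
\[
 |y(X_n)|^2\geq W(X_n)\geq\exp\big(\mu\,e^{(X_n-1)/k}\big)\;.
\]
But $|y(X_n)|\leq C\sup_{\Omega_n}|Y_n|$ by Cauchy's estimates, so this contradicts the third assumption. Inequality (\ref{Eqn_Form}) also shows that $W'>0$ wherever $W<-C_1$, so that $W\geq\min\{W(x_0),-C_1\}$. As $W(x_0)$ is bounded, we obtain $|W|\leq C_2$ on $[x_0,X_n-1]$.

Now let $x\in[x_0,X_n-2]$. The integral of $e^{t/k}$ over $[x,x+e^{-x/k}]$ lies between $1$ and $e$. By (\ref{Eqn_Form}), this interval contains a point where $|y|^2\leq C_1+2C_2/\mu$. Gronwall's inequality for (\ref{Eqn_System}), applied from that point back to $x$, gives $|y(x)|\leq C$. Hence $Y_n$ is uniformly bounded on $[0,X_n-2]+i\theta$.

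Finally, let $\theta_1<\theta_2\leq\theta_1+1$ be admissible, with midpoint $\theta_0$, and consider the rectangle $0\leq\Re s\leq X_n-2$, $\theta_1\leq\Im s\leq\theta_2$. We have $\log|Y_n|\leq e^{X_n}$ on its right side and $\log|Y_n|\leq C$ on the other three. By the maximum principle,
\[
 \log|Y_n(s)|\leq C+\frac{e^{X_n-3(X_n-2)}}{\cos(3/2)}\,\Re e^{3(s-i\theta_0)}
\]
in the rectangle. For $\Re s\leq X_n/2$, the last term is $O(e^{-X_n/2})$. Finitely many such intervals $[\theta_1,\theta_2]$ cover $[-H,H]$, and (\ref{Eqn_Bounded}) follows.
\end{proof}

Unlike (\ref{Eqn_Main}), the model with constant $\beta$ is periodic, so its tame solutions can be found with Fourier series.

\begin{lemma}[Tame Solutions]
\label{Lem_Tame}
Let $\beta$ be constant and let $Y$ be a tame solution of (\ref{Eqn_Model}).
\begin{enumerate}
\item If $\beta=0$, then $Y\equiv0$.
\item If $P_\kappa(-j)\neq0$ for all integers $j\geq1$, then $\beta=0$.
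\end{enumerate}
\end{lemma}
\begin{proof}
The tame solutions for $\beta=0$ form a vector space of finite dimension, on which translation by $2\pi i$ acts invertibly. If this space is not trivial, it contains an eigenvector, which can be written as $Z(s)=\sum_{j\in\Z}c_je^{(\alpha+j)s}$ for some $\alpha\in\C$. Since $Z$ is tame, $c_j=0$ whenever $j+\Re\alpha>0$. Let $j$ be maximal with $c_j\neq0$. Then $e^{(\alpha+j+1)s}$ occurs in $e^sZ$ but not in $P_\kappa(D)Z$, a contradiction. This proves the first claim.

For any constant $\beta$, it follows that $Y(s+2\pi i)-Y(s)\equiv0$. Hence $Y(s)=\sum_{j\geq0}c_je^{-js}$, and the series converges for all $s$. Comparing coefficients gives
\[
 c_0=0\;,\qquad c_1=-\beta\;,\qquad c_{j+1}=P_\kappa(-j)\,c_j\quad(j\geq1)\;.
\]
If neither $\beta$ nor any of the $P_\kappa(-j)$ vanishes, then $|c_{j+1}/c_j|\to\infty$ and the series diverges.
\end{proof}

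\section{A Shared Value Determines the Growth}
\label{Sec_Main}

\begin{theorem}[Growth of Solutions]
\label{Thm_Growth}
Let $p$ be a polynomial of degree $k\geq1$, let $Q$ be a non-constant entire function, and let $b$ be entire with $\rho(b)<\deg Q\leq\infty$. If $F\not\equiv0$ is a solution of $p(D)F=e^QF+b$ that is not elementary, then
\[
 \log\log M(r,F)\sim\frac{M(r,Q)}{k}
\]
as $r\to\infty$ outside a set of finite logarithmic measure. No exceptional set is needed if $Q$ is a polynomial. In particular, $\rho_2(F)=\deg Q$.
\end{theorem}

For $p(t)=t^k$ and $b=1$ there are no elementary solutions, so the theorem answers Yang's question. In terms of shared values, we obtain the following.

\begin{corollary}[Br\"uck's Conjecture for Differential Operators]
\label{Cor_Brueck}
Let $p$ be a non-constant polynomial, $L=p(D)$ and $a\in\C$. The following are equivalent:
\begin{enumerate}
\item if a non-constant entire function $f$ shares $a$ CM with $Lf$, and $\rho_2(f)$ is finite and not a positive integer, then $(Lf-a)/(f-a)$ is constant;
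\item $p$ is a monomial or $a(1-p(0))=0$.
\end{enumerate}
In particular, the first statement holds for $Lf=f^{(k)}$, for all $k\geq 1$ and $a\in\C$.
\end{corollary}
\begin{proof}
Here $b=a(1-p(0))$ is constant. Under the second condition, there is no elementary solution $F\not\equiv0$. So if $Lf-a=e^Q(f-a)$ with $Q$ non-constant, then $\rho_2(f)=\deg Q$ by Theorem \ref{Thm_Growth}.

If the second condition fails, then $b\neq0$ and $p$ has a root $t_0\neq0$. Choose an integer $m\geq 2$ with $p(t_0/m)\neq0$ and let $Q(z)=-t_0z/m$. Then $b_m=0$ and $b_0b_1\neq0$. With $F$ from (\ref{Eqn_Elementary}), the functions $f=a+F$ and $Lf$ are non-constant, $\rho_2(f)=0$, and $Lf-a=e^Q(f-a)$.
\end{proof}

The proof of the theorem requires two estimates of a standard kind; the second is a variant of the Boutroux--Cartan lemma.

\begin{lemma}[Choice of a Base Point]
\label{Lem_Base}
Let $g\not\equiv0$ be entire. There is a constant $C$ such that the following holds for all $r\geq1$.
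\begin{enumerate}
\item If $\Delta\subset B_r(0)$ is a disk of radius $d$, then
\[
 \log\sup_\Delta|g|\geq-C(r/d)^2\big(1+\log^+M(r,g)\big)\;.
\]
\item Set $\Lambda=2+\log^+M(4r,g)$. Every compact curve $\Gamma\subset B_r(0)$ of diameter $d>0$ contains a point $z_0$ such that
\[
 |g(z)|\leq|g(z_0)|\exp\Big(\frac{C\Lambda\log\Lambda}{d}\,|z-z_0|\Big)\quad\text{for all }z\in B_r(0)\;.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By Jensen's formula, the mean of $\log|g|$ over $B_r(0)$ is bounded below for $r\geq1$. So the mean of $\log^+(1/|g|)$ is at most $C+\log^+M(r,g)$. This implies the first claim.

Let $z_1,\dots,z_N$ be the zeros of $g$ in $B_{2r}(0)$. Jensen's formula gives $N\leq C\Lambda$. Write
\[
 g(z)=g_0(z)\prod_{j=1}^N\frac{2r(z-z_j)}{4r^2-\ol{z_j}z}=g_1(z)\prod_{j=1}^N(z-z_j)\;.
\]
The function $\log M(2r,g)-\log|g_0|$ is harmonic and non-negative in $B_{2r}(0)$. Its value at $0$ is at most $C\Lambda$, because $|g_0(0)|$ is at least the modulus of the first non-zero Taylor coefficient of $g$. By Harnack's inequality, $|g_0'/g_0|\leq C\Lambda/r$ in $B_r(0)$. Each denominator has logarithmic derivative at most $1/r$ there, so $|g_1'/g_1|\leq C\Lambda/r$ as well. Thus, for $z,z_0\in B_r(0)$ with $g(z_0)\neq0$,
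\[
 \log\left|\frac{g(z)}{g(z_0)}\right|\leq|z-z_0|\Big(\frac{C\Lambda}{r}+\sum_{j=1}^N\frac1{|z_0-z_j|}\Big)\;.
\]
As $d\leq2r$, it remains to bound the sum when $N\geq1$. The orthogonal projection of $\Gamma$ to a suitable line is an interval of length $d$. Let $t_j$ be the projection of $z_j$, and remove all points within distance $d/(4N)$ of some $t_j$. The remaining set has measure at least $d/2$, and the integral of each $1/|t-t_j|$ over it is at most $2\log(4N+1)$. So it contains a point $t$ with $\sum_j1/|t-t_j|\leq4N\log(4N+1)/d$. Any $z_0\in\Gamma$ that projects to $t$ will do.
\end{proof}

We prove the lower bound under a weaker assumption on $b$, which will be useful in Section \ref{Sec_Functions}.

\begin{proposition}[Lower Bound]
\label{Prop_Lower}
Suppose that (\ref{Eqn_Main}) is not resonant and that $F\not\equiv0$ is a solution. Let $r_n\to\infty$ with $r_n\notin E$, and set $M_n=M(r_n,Q)$. If $\log^+M(4r_n,b)\leq M_n^\alpha$ for some $\alpha<1$ and all large $n$, then
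\[
 \log\log M(r_n,F)\geq(1-o(1))\,M_n/k\;.
\]
\end{proposition}
\begin{proof}
Otherwise, there is $\delta\in(0,1/10)$ such that, along a subsequence,
\begin{equation}
\label{Eqn_Contrary}
 \log^+M(r_n,F)\leq e^{(1-8\delta)M_n/k}\;.
\end{equation}
We will produce a tame solution that Lemma \ref{Lem_Tame} forbids.

Let $\Psi_n=\Psi_{r_n}$ be as in Lemma \ref{Lem_Long} and $\nu_n=\nu(r_n)$. By Koebe's one quarter theorem, the curve $\Psi_n([2i\delta M_n,3i\delta M_n])$ has diameter at least $cr_n/\nu_n$. Let $\Psi_n(it_n)$ be the point on it given by the second part of Lemma \ref{Lem_Base} for $g=b$; if $b\equiv0$, take any point of the curve. Since $G_\delta$ is convex and $|\Psi_n'|\leq Cr_n/(\nu_nM_n)$, we get
\begin{equation}
\label{Eqn_b}
 |b(\Psi_n(s))|\leq|b(\Psi_n(it_n))|\,e^{\eps_n|s-it_n|}\qquad(s\in M_n\cdot G_\delta)\;,
\end{equation}
where $\eps_n=C\Lambda_n(\log\Lambda_n)/M_n$ and $\Lambda_n=2+M_n^\alpha$. Note that $\eps_n\to0$.

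Write $it_n=2\pi im_n+s_n$ with $m_n\in\Z$ and $|s_n|\leq\pi$. Set $X_n=(1-7\delta)M_n$, let $\Omega_n$ be the $(\delta M_n/2)$-neighborhood of $[0,X_n]$, and define $\psi_n(s)=\Psi_n(s+2\pi im_n)$ on $\Omega_n$. This sequence is flat of length $X_n$. If $\deg Q>1$, then $r_n/M_n\to0$ and $\psi_n'(0)\to\kappa=0$. If $Q'\equiv\lambda$, then $\psi_n'\equiv\kappa=1/\lambda$. Since there is no resonance, in both cases $P_\kappa(-j)\neq0$ for all $j\geq1$.

Define $Y_n$ and $\beta_n$ as in Proposition \ref{Prop_Model}, with $N_n$ chosen so that
\begin{equation}
\label{Eqn_Normal}
 \max\Big\{\sup_{B_1(0)}|Y_n|,\ |\beta_n(s_n)|\Big\}=1\;.
\end{equation}
By (\ref{Eqn_Koebe}) applied to $\Psi_n$, we have $|\psi_n''/\psi_n'|\leq C/M_n$ on $\Omega_n$. Together with (\ref{Eqn_b}), this gives
\begin{equation}
\label{Eqn_beta}
 |\beta_n(s)|\leq e^{(\eps_n+C/M_n)|s-s_n|}\qquad(s\in\Omega_n)\;.
\end{equation}
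So the first two assumptions of Proposition \ref{Prop_Model} hold. To check the third, observe that $\psi_n(B_1(0))$ contains a disk of radius $|\psi_n'(0)|/4\geq cr_n/M_n^2$. The first part of Lemma \ref{Lem_Base}, with $g=F$, then bounds $N_n$ from below. Using (\ref{Eqn_Contrary}), we obtain
\[
 \log^+\sup_{\Omega_n}|Y_n|\leq CM_n^4\,e^{(1-8\delta)M_n/k}=o(e^{X_n/k})\;.
\]

Hence a subsequence of $(Y_n,\beta_n)$ converges to a pair $(Y,\beta)$ that satisfies (\ref{Eqn_Model}), with $Y$ tame. By (\ref{Eqn_beta}), $\beta$ is bounded and thus constant. Lemma \ref{Lem_Tame} yields $\beta=0$ and $Y\equiv0$. This contradicts (\ref{Eqn_Normal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Growth}]
Since $b$ has finite order, (\ref{Eqn_Upper}) gives the upper bound for all large $r$. Since $\rho(b)<\deg Q$, there is $\alpha<1$ with $\log^+M(4r,b)\leq M(r,Q)^\alpha$ for large $r$. If there is no resonance, Proposition \ref{Prop_Lower} therefore gives the lower bound as $r\to\infty$ outside $E$.

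Now suppose that the equation is resonant, with $Q'\equiv\lambda$. Define $b_j$ by (\ref{Eqn_bj}), and set $F_0=F$ and $F_{j+1}=e^QF_j+b_j$. From $(D-\lambda)(e^Qu)=e^QDu$, we find by induction that
\[
 p(D-j\lambda)F_j=e^QF_j+b_j\quad\text{and}\quad F=e^{-jQ}F_j-\sum_{i=1}^jb_{i-1}e^{-iQ}\;.
\]
All $b_j$ have order less than $1$. Choose $m$ so large that $p(-j\lambda)\neq0$ for all $j>m$. Then the equation for $F_m$ is not resonant. If $F_m\not\equiv0$, the lower bound holds for $F_m$, and it passes to $F$ because $M(r,F_m)\leq e^{Cr}(M(r,F)+1)$ for large $r$. If $F_m\equiv0$, then $b_m\equiv0$. In that case $b$ solves a homogeneous linear equation with constant coefficients and has order less than $1$. So $b$ is a polynomial and $F$ is elementary.
\end{proof}

\section{Shared Functions of Slow Growth}
\label{Sec_Functions}

\begin{theorem}[Shared Functions]
\label{Thm_Functions}
Let $p$ be a non-constant polynomial, and let $f\not\equiv a$ be entire functions with $p(D)f-a=e^Q(f-a)$ for a non-constant entire function $Q$. Assume one of the following:
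\begin{enumerate}
\item $a$ is a polynomial or $\rho(a)<\rho(f)$;
\item $\rho_2(a)<\min\{1/2,\mu_2(f)\}$.
\end{enumerate}
Then $\rho_2(f)=\deg Q$, unless $f-a$ is an elementary solution of (\ref{Eqn_Main}). In particular, for $p(D)f=f^{(k)}$, the hyper-order of $f$ is a positive integer or infinite.
\end{theorem}

Proposition \ref{Prop_Lower} applies when $Q$ grows fast enough compared to $b$. In the opposite case, we show that a solution of less than maximal growth is not much larger than $b$. For this we need time charts all around a circle. They are provided by Barry's form of the $\cos\pi\rho$ theorem \cite{Barry}: if $g$ is a non-constant entire function and $\rho(g)<\alpha<1$, then the set of $r$ with
\[
 \log\min_{|z|=r}|g(z)|>\cos(\pi\alpha)\log M(r,g)
\]
has lower logarithmic density at least $1-\rho(g)/\alpha$.

\begin{proposition}[Slow Solutions]
\label{Prop_Slow}
Let $F$ solve (\ref{Eqn_Main}), where $\rho(Q)<1/2$ and $\rho_2(F)<\deg Q\leq\infty$. Then there is a constant $C$ such that
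\begin{equation}
\label{Eqn_Slow}
 \log M(r,F)\leq\log^+M(2r,b)+C\,r\,M(r,Q')
\end{equation}
on an unbounded set of radii $r$. If $Q$ is a polynomial, this holds for all large $r$.
\end{proposition}
\begin{proof}
We begin by choosing the radii $r$ and numbers $d=d(r)\leq r$ such that
\begin{equation}
\label{Eqn_Good}
 |Q'(z)/Q'(z_0)-1|\leq1/4\quad\text{for }|z_0|=r\text{ and }z\in B_d(z_0)\;,
\end{equation}
and such that $R=R(r):=d\min_{|z|=r}|Q'(z)|$ satisfies
\begin{equation}
\label{Eqn_R}
 R\to\infty\quad\text{and}\quad\log^+\log^+M(2r,F)=o(R)\;.
\end{equation}
If $Q$ is a polynomial, take all large $r$ and $d=cr$ with $c$ small. Then $R$ is comparable to $r^{\deg Q}$.

If $Q$ is transcendental, then $Q'$ has order less than $1/2$, so its non-zero zeros $w_j$ satisfy $\sum1/|w_j|<\infty$. The radii within distance $1$ of some $|w_j|$ thus form a set of finite logarithmic measure. By Barry's theorem with $\alpha<1/2$, the other radii contain an unbounded set on which $\min_{|z|=r}|Q'|$ grows faster than every power of $r$. For large $r$ in this set and $\big||z|-r\big|\leq1/2$, the Hadamard factorization of $Q'$ gives $|Q''(z)/Q'(z)|\leq C+\sum1/|z-w_j|\leq r$. So we can take $d=1/(10r)$. In both cases, $|Q'|$ is bounded away from $0$ on the chosen circles.

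Let $|z_0|=r$ and let $S=Q-k\log Q'$ be a branch of $\log A$ on $B_d(z_0)$. By (\ref{Eqn_Good}) and Cauchy's estimate, $|S'/Q'-1|\leq k/R$ on $B_{d/2}(z_0)$. For large $r$, it follows that $|S'/Q'(z_0)-1|\leq1/2$ there. Hence $S$ is univalent on $B_{d/2}(z_0)$, and its inverse is a time chart
\[
 \Psi:B_{R/4}(S(z_0))\to B_{2r}(0)\;,\qquad|\Psi'|\leq C\;,\quad|(Q\circ\Psi)'-1|\leq C/R\;.
\]
Set $V=1+M(2r,b)$. We claim that, with $C$ independent of $z_0$ and of large $r$,
\begin{equation}
\label{Eqn_Claim}
 |F\circ\Psi|\leq CV\ \text{ on }B_1(S(z_0))\quad\text{whenever }x:=\log|A(z_0)|\geq0\;.
\end{equation}
It suffices to show that every sequence of such points $z_0$ with $r\to\infty$ has a subsequence along which (\ref{Eqn_Claim}) holds for some $C$. We attach the index $n$ to the corresponding objects and distinguish two cases.

Suppose first that $x_n\leq R_n/40$ for all $n$. Choose the branch of $S$ with $|\Im S(z_0)|\leq\pi$, set $X_n=R_n/10$, and let $\psi_n$ be the restriction of $\Psi_n$ to the $X_n$-neighborhood of $[0,X_n]$. This sequence is flat, and we may assume that $\psi_n'(0)$ converges. By (\ref{Eqn_R}), Proposition \ref{Prop_Model} applies with $N_n=\max\{V_n,\sup_{B_1(0)}|F\circ\psi_n|\}$. If $N_n/V_n$ were unbounded, we would obtain a tame limit $Y\not\equiv0$ with $\beta=0$, contrary to Lemma \ref{Lem_Tame}. So $N_n\leq CV_n$, and (\ref{Eqn_Claim}) follows from (\ref{Eqn_Bounded}) with $H=5$.

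Suppose next that $x_n>R_n/40$ for all $n$. Let $m(t)$ be the maximum of $|F\circ\Psi_n|$ on the closed disk of radius $t$ around $S(z_0)$. Solving (\ref{Eqn_Chart}) for the term $\gamma e^sY$ and using Cauchy's estimates, we get
\[
 m(t)\leq Ce^{-x_n}\big(h^{-k}m(t+h)+V_n\big)\qquad(1\leq t<t+h\leq2)\;.
\]
Take $h=1/\ell$ with $\ell=\lceil e^{x_n/(2k)}\rceil$. For large $n$, we then have $m(t)\leq m(t+h)/2+V_n$, and so $m(1)\leq2^{-\ell}m(2)+2V_n$. By (\ref{Eqn_R}), $2^{-\ell}m(2)\to0$. This proves (\ref{Eqn_Claim}).

Now set $\omega=1+M(r,Q')$. By (\ref{Eqn_Claim}), Cauchy's estimates and (\ref{Eqn_Derivatives}), we have $|F^{(j)}|\leq CV\omega^j$ for $j<k$ at all points of the circle $|z|=r$ where $|A|\geq1$. Such points exist for large $r$, because $\max_{|z|=r}\Re Q>k\log M(r,Q')$. Indeed, this is clear for a polynomial. For transcendental $Q$, the left side grows faster than every power of $r$ by the Borel--Carath\'eodory inequality, while the right side is $O(r)$. On the remaining arcs of the circle, $|e^Q|\leq|Q'|^k\leq\omega^k$. Lemma \ref{Lem_Gronwall}, applied along these arcs, gives $M(r,F)\leq CVe^{C\omega r}$. This implies (\ref{Eqn_Slow}).
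\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Functions}]
Let $F=f-a$ and $b=a-p(D)a$. Then $\rho(b)\leq\rho(a)$ and $\rho_2(b)\leq\rho_2(a)<1/2$. Under either assumption, $\rho_2(F)=\rho_2(f)$. By (\ref{Eqn_Upper}), $\rho_2(F)\leq\deg Q$. Suppose that $\rho_2(F)<\deg Q$ and that $F$ is not elementary.

Under the first assumption, $b$ has finite order, and Theorem \ref{Thm_Growth} shows that $\deg Q\leq\rho(b)$. So $Q$ is a polynomial and $a$ is not. Proposition \ref{Prop_Slow} gives $\rho(F)\leq\rho(b)\leq\rho(a)$, which contradicts $\rho(a)<\rho(f)$.

Under the second assumption, choose $\alpha$ with $\rho_2(a)<\alpha<\min\{1/2,\mu_2(f)\}$, and note that $\mu_2(F)=\mu_2(f)$. If $\rho(Q)\leq\alpha$, then Proposition \ref{Prop_Slow} gives $\mu_2(F)\leq\alpha$, a contradiction. If $\rho(Q)>\alpha$, there are $t_n\to\infty$ with $\log M(t_n,Q)\geq2(2t_n)^\alpha$. For large $n$, we can pick $r_n\in[t_n,2t_n]\sm E$, and then
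\[
 \log^+M(4r_n,b)\leq\exp(r_n^\alpha)\leq M(r_n,Q)^{1/2}\;.
\]
Since $Q$ is transcendental, Proposition \ref{Prop_Lower} gives $\rho_2(F)=\infty$, again a contradiction.
\end{proof}

\section{A Small Function Counterexample}
\label{Sec_Example}
The bound $1/2$ in Theorem \ref{Thm_Functions} came from the $\cos\pi\rho$ theorem. We now show that it cannot be relaxed, already for the first derivative.

\begin{theorem}[Failure for Small Functions]
\label{Thm_Example}
For every non-integer $\sigma>1/2$, there are entire functions $f$, $a$ and $Q$, with $Q$ non-constant, such that $f'-a=e^Q(f-a)$ and
\[
 \log\log M(r,f)\sim r^\sigma\;,\qquad\log\log M(r,a)=O(\sqrt r)\;.
\]
In particular, $\mu_2(f)=\rho_2(f)=\sigma$, $\rho_2(a)=1/2$ and $T(r,a)=o(T(r,f))$.
\end{theorem}
\begin{proof}
An entire function $Q$ of order $1/2$ can behave like $z^\sigma$ near the positive real axis. We take a solution of $F'=e^QF$ there and cut it off elsewhere by a Cauchy integral, following a classical construction \cite[Part III, Problems 158--160]{PS}.

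Let $\chi$ be an even smooth function on $\R$ that is supported in $[-1,1]$ and equals $1$ near $0$. Then $\phi(\zeta)=\frac1{2\pi}\int\chi(u)e^{iu\zeta}du$ is even and entire, and $|\phi(\zeta)|\leq C_N(1+|\zeta|)^{-N}e^{|\Im\zeta|}$ for every $N$. Its integral over $\R$ is $1$ and its higher moments vanish. So $\int_\R\Pi(t)\phi(\zeta-t)\,dt=\Pi(\zeta)$ for every polynomial $\Pi$, first for real $\zeta$ and then for all $\zeta\in\C$. The right side of
\[
 Q(\zeta^2)=\int_\R|t|^{2\sigma}\phi(\zeta-t)\,dt
\]
is an even entire function of exponential type. This defines an entire function $Q$ with $\log M(r,Q)=O(\sqrt r)$.

Fix an integer $m>2\sigma$. For $\xi\geq2$, let $\Pi_\xi$ be the Taylor polynomial of degree $m-1$ of $t^{2\sigma}$ at $\xi$. Scaling to $\xi=1$ shows that
\[
 \big||t|^{2\sigma}-\Pi_\xi(t)\big|\leq C\xi^{2\sigma-m}|t-\xi|^m\quad\text{for all }t\in\R\;.
\]
If $\Re\zeta=\xi$ and $|\Im\zeta|\leq1$, it follows that $Q(\zeta^2)-\Pi_\xi(\zeta)=O(\xi^{2\sigma-m})$. By Taylor's theorem, the same bound holds for $\zeta^{2\sigma}-\Pi_\xi(\zeta)$. Hence $Q(\zeta^2)=\zeta^{2\sigma}+o(1)$ as $\xi\to\infty$. In particular, $Q$ is not constant.

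Now let $\psi(s)=s^{1/\sigma}$, which is univalent on the right half-plane. Let $x=\Re s\to\infty$ with $|\Im s|\leq4$. Since $\sigma>1/2$, we have $\Im s^{1/(2\sigma)}\to0$, and therefore $Q(\psi(s))=s+o(1)$. Set $h(z)=\int_0^ze^{Q(t)}dt$. Integrating $(h\circ\psi)'$ along horizontal lines, we find
\begin{equation}
\label{Eqn_h}
 h(\psi(s))=(1+o(1))\,\sigma^{-1}x^{1/\sigma-1}e^s\;,
\end{equation}
uniformly for $|\Im s|\leq4$.

For $|\tau|\leq1/2$, let $U_\tau=\psi(\{\Re s>2-\tau,\ |\Im s|<\pi+\tau\})$. By (\ref{Eqn_h}), $e^{h(t)}$ decays faster than every power of $|t|$ on $\ol{U_{1/2}}\sm U_{-1/2}$. Orient $\partial U_0$ so that $U_0$ lies to the left, and set
\[
 I(z)=\frac1{2\pi i}\int_{\partial U_0}\frac{e^{h(t)}}{t-z}\,dt\qquad(z\notin\partial U_0)\;.
\]
We may move the contour to $\partial U_{1/2}$ if $z\in U_0$, and to $\partial U_{-1/2}$ if $z\notin\ol{U_0}$. On the new contour, $|t-z|\geq c|t|^{1-\sigma}$ by Koebe's one quarter theorem. Hence $I$ and $I'$ are bounded on $\C\sm\partial U_0$. For $z$ between the two new contours, the two integrals differ by the residue $e^{h(z)}$. So
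\[
 F=\begin{cases}e^h-I&\text{in }U_0,\\ -I&\text{in }\C\sm\ol{U_0}\end{cases}
\]
extends to an entire function. By (\ref{Eqn_h}), $\log\log M(r,F)\sim r^\sigma$.

Since $(e^h)'=e^Qe^h$, the entire function $b=F'-e^QF$ equals $e^QI-I'$ off $\partial U_0$. Thus $|b|\leq C(1+|e^Q|)$ in $\C$. Set
\[
 a(z)=-e^z\int_0^ze^{-t}b(t)\,dt\quad\text{and}\quad f=F+a\;.
\]
Then $a-a'=b$, so that $f'-a=F'-b=e^Q(f-a)$. Moreover, $\log M(r,a)\leq e^{C\sqrt r}$ for large $r$, which gives both growth estimates. The function $a$ is small because $T(r,f)\geq\frac13\log M(r/2,f)\geq e^{cr^\sigma}$ for large $r$. Finally, $\rho_2(a)<1/2$ is excluded by Theorem \ref{Thm_Functions}.
\end{proof}

\remark Theorem \ref{Thm_Example} concerns only $k=1$, and we have not constructed such examples for higher derivatives. Nor do our results decide whether Br\"uck's conclusion holds for every small function when $\rho_2(f)\leq1/2$.

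\end{document}
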